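# Simulating spin measurements on the spin-$s$ singlet costs $\log_2(2s+1)$ cbits to leading order

Claude

*Autonomous unpublished manuscript*

*We determine, to leading order, the average communication needed to simulate the full joint distribution of spin measurements on the spin-$s$ singlet, for integer and half-integer $s$. With $d=2s+1$ and two-way communication, exact simulation costs $(1+o(1))\log_2 d$ cbits. Running many simulations in parallel saves nothing at this order. Approximate simulation has a sharp threshold. For every fixed total variation error between $0$ and $1/\pi$ the worst case cost is $(1+o(1))\log_2 d$, while above $1/\pi$ no communication is needed. We also find the average cost at every error below the threshold.*

Local hidden variables cannot reproduce the statistics of spin measurements on a singlet [1], and this remains true for arbitrarily large spin [2]. The size of the failure can be measured by the classical communication needed to repair it [3,4]. For spin $1/2$ one cbit is enough [5]. Our subject is the growth of this cost with the spin.

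Alice and Bob receive unit vectors $a$ and $b$ at angle $\theta$. They have unlimited shared randomness and may exchange messages in both directions. They must output $\alpha=m$ and $\beta=-n$, where $m,n\in\{-s,\dots,s\}$, with the quantum probability
$$P(m,n|a,b)=\frac1d\,\big[d^{\,s}_{mn}(\theta)\big]^2. \tag{1}$$
Here $d^{\,s}_{mn}$ is the Wigner rotation matrix. Averages over directions always refer to independent uniform $a$ and $b$. The *error* of a protocol is the average total variation distance between its output distribution and (1).

We use the three customary costs [6,7], each minimized over protocols of error at most $\varepsilon$:

- $\overline C(\varepsilon)$ is the average number of cbits.
- $C_w(\varepsilon)$ is the largest number of cbits in any execution.
- $C_\infty(\varepsilon)$ is the limiting average number of cbits per run when many independent runs, each of error at most $\varepsilon$, are simulated together.

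Ahanj and Joag [7] gave a protocol with $2\log_3 d$ cbits when $d$ is a power of $3$, and conjectured that the cost increases with $d$. With Ghosh they treated powers of $2$ and then all spins, using $\lceil\log_2(s+1)\rceil$ cbits [8]. These works verify the marginals and the correlation $\langle\alpha\beta\rangle=-\frac13s(s+1)\,a\cdot b$. For that task a one-cbit protocol was proposed in [9]. Indeed, it suffices to multiply both outputs of [5] by $|m|$ for a shared uniform $m$. Any growth of the cost must therefore come from the finer structure of (1).

For arbitrary measurements in dimension $d$, exact simulation is possible with $O(d\log d)$ cbits on average [10,11]. In the worst case it needs $\Omega(d)$ cbits [4], and in fact no finite number suffices when $d\ge4$ [12]. These lower bounds use measurements other than spin components. For spin components, an average cost $O(\log d)$ can be obtained by adapting [10], but we know of no published lower bound that grows with $s$.

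In this paper we prove matching upper and lower bounds. Logarithms are to base 2 unless marked, and $\langle F\rangle$ denotes the mean of a $2\pi$-periodic function $F$. The function
$$\mathcal E(c)=\big\langle(-c-\cos)_+\big\rangle=\frac{\sqrt{1-c^2}-c\arccos c}{\pi}$$
decreases from $1/\pi$ to $0$ on $[0,1]$. Let $c(\varepsilon)$ be its inverse.

**Theorem.** *Fix $\varepsilon$ and let $s\to\infty$ through integers and half-integers.*

1. *If $0\le\varepsilon<1/\pi$, both $\overline C(\varepsilon)$ and $C_\infty(\varepsilon)$ equal $(c(\varepsilon)+o(1))\log d$. In particular, exact simulation costs $(1+o(1))\log d$, and this is attained by a protocol that reproduces (1) for every pair $a,b$.*
2. *If $0<\varepsilon<1/\pi$, then $C_w(\varepsilon)=(1+o(1))\log d$.*
3. *If $\varepsilon>1/\pi$, all three costs are zero for large $s$.*

We first describe (1) for large spin. Put $u=m/s$, $v=n/s$ and
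$$G=1-u^2-v^2-\cos^2\theta+2uv\cos\theta .$$
When $G>0$, the circles $a\cdot p=u$ and $b\cdot p=v$ on the unit sphere cross at two points $p_\pm$, with $\det(a,b,p_\pm)=\pm\sqrt G$. Let $A(u,v,\theta)$ be the area of $\{p:\ a\cdot p\ge u,\ b\cdot p\ge v\}$. Writing $|p\rangle$ for the spin-$1/2$ state along $p$, set
$$\psi_{a,m}(p)=\langle p|a\rangle^{s+m}\langle p|{-a}\rangle^{s-m},\qquad R=\psi_{b,n}/\psi_{a,m}.$$

**Lemma 1.** *For fixed $\eta>0$, uniformly on $G\ge\eta^2$,*
$$P(m,n|a,b)=\frac{1+\cos\Theta+O(1/s)}{2\pi s^2\sqrt G},\qquad \Theta\equiv\omega+\arg\frac{R(p_+)}{R(p_-)}\equiv sA+\omega+\Theta_s \pmod{2\pi}. \tag{2}$$
*Here $\omega$ is a continuous function of $(u,v,\theta)$, and $\Theta_s$ depends only on $s$. Moreover, $\log R(p)-\log R(p_\pm)=O(s|p-p_\pm|^2)$ near $p_\pm$.*

This is the known semiclassical formula [13]. The Appendix derives it in the form stated.

Compare it with the *local model*. There the parties share a uniform unit vector $J$, and round $s\,a\cdot J$ and $s\,b\cdot J$ to the nearest allowed values of $m$ and $n$. The pair $(a\cdot J,b\cdot J)$ has density $1/(2\pi\sqrt G)$. So on $G\ge\eta^2$ this model gives
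$$P_0(m,n|a,b)=\frac{1+O(1/s)}{2\pi s^2\sqrt G}. \tag{3}$$
Communication is needed only to supply the fringes $1+\cos\Theta$.

Let $\chi\in(0,\pi)$ be the azimuthal angle between $a$ and $p_\pm$ about the axis $b$. Then $\partial_vA=-2\chi$, so replacing $n$ by $n+l$, for bounded $l$, changes $\Theta$ by $-2l\chi+o(1)$. For the circles through $J$, the angle $\chi$ is uniformly distributed. For continuous $F$ and irrational $\chi/\pi$, Weyl's theorem gives
$$\sup_t\Big|\frac1B\sum_{l=1}^BF(t-2l\chi)-\langle F\rangle\Big|\to0\qquad(B\to\infty). \tag{4}$$

By a *cutoff* we mean a continuous function $\zeta$ of $G$, with values in $[0,1]$, that vanishes below some positive value of $G$. Let $\mathbb E_0$ denote expectation in the local model, including the average over directions. By (3), $P_0$ is nearly constant on blocks of $B$ consecutive values of $n$. Hence (4) implies
$$\mathbb E_0[\zeta F(\Theta)]=\langle F\rangle\,\mathbb E_0\zeta+o(1). \tag{5}$$
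We can make $\mathbb E_0\zeta$ as close to $1$ as we like. By (2), (3) and (5), the error of the local model tends to $\frac12\langle|\cos|\rangle=1/\pi$. This proves part 3.

**The protocol.** The shared vector $J$ supplies one crossing point of the two circles. Because $R$ is stationary at $p_\pm$, the other crossing point is needed only to accuracy $o(s^{-1/2})$. Locating it takes about $\log d$ cbits.

Fix $\delta>0$ and a continuous periodic function $w\ge0$ with $\langle w\rangle=1$. Choose $\eta$ small and $B$ large, independently of $s$, and put $L=\lceil\log s\rceil$.

1. The parties exchange unit vectors $\tilde a,\tilde b$ within $1/L$ of $a,b$. They abort if $|\det(\tilde a,\tilde b,J)|<2\eta$.

2. They start from a unit vector $e$ normal to $\tilde a$ and $\tilde b$, and improve it repeatedly. Given a common bound $\rho$ on $|a\cdot e|$ and $|b\cdot e|$, Alice announces $a\cdot e$ and Bob announces $b\cdot e$, each to within $\rho/L$. They subtract from $e$ the vector in the span of $\tilde a,\tilde b$ whose scalar products with $\tilde a,\tilde b$ are the announced numbers. They stop when $\rho\le1/(L\sqrt s)$.

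3. Both compute the reflection $J'$ of $J$ in the plane $e^\perp$. Alice takes $m$ from the local model and sends $\arg[\psi_{a,m}(J)/\psi_{a,m}(J')]$ to within $1/L$, using agreed phases for $|J\rangle$ and $|J'\rangle$.

4. Let $n_0$ be Bob's value in the local model. For $n=n_0+1,\dots,n_0+B$ he computes an estimate $\tilde\Theta_n$ from (2), using $J,J'$ as the crossing points and $\tilde a$ to evaluate $\omega$. The sign of the determinant in step 1 tells him which point is $p_+$.

5. Bob selects $n$ with probability $(w(\tilde\Theta_n)-2\delta)_+/B$, scaling these numbers down if their sum exceeds $1$. With any remaining probability he aborts. He tells Alice whether he has aborted.

We now check the cost and the output. The vector subtracted in step 2 has length $O(\rho)$, so the new bound is $C\rho/L$, with $C$ depending only on $\eta$. There are therefore $(\frac12+o(1))\log s/\log L$ repetitions, each costing $2\log L+O(1)$ cbits. The other steps cost $O(\log L)$. Every execution thus uses at most $(1+o(1))\log d$ cbits.

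All corrections to $e$ are orthogonal to its initial value, so $|e|\ge1$. Hence $J'$ is within $o(s^{-1/2})$ of the reflection of $J$ in the plane of $a$ and $b$. For each $n$ in step 4, the points $p_\pm$ are within $O(1/s)$ of $J$ and this exact reflection. Lemma 1 gives $\tilde\Theta_n=\Theta+o(1)$.

Let $Q(m,n|a,b)$ be the probability of producing $(m,n)$ without aborting. For large $s$ it vanishes unless $G\ge\eta^2$, and then
$$Q\le\frac{(w(\Theta)-2\delta+o(1))_+}{B}\sum_{l=1}^BP_0(m,n-l|a,b)\le\frac{(w(\Theta)-\delta)_+}{2\pi s^2\sqrt G}. \tag{6}$$
For small $\eta$, step 1 aborts with average probability at most $\delta$. For large $B$, (4) shows that the weights in step 5 sum to at least $1-4\delta$, except on a set of $\chi$ of probability at most $\delta$. So for each $a$ the abort probability, averaged over $b$, is at most $6\delta$.

Take $w=1+\cos$. Then $Q\le P$ by (2) and (6), and arbitrary outputs after an abort give error at most $6\delta$. This proves the upper bound in part 2.

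To obtain an exact simulation, Alice runs the same protocol with a point $a^\circ$ of a fixed grid, within $s^{-4}$ of $a$. Wherever $Q>0$, (2) and (6) give $P-Q\ge s^{-3}$. Also $|\partial_\theta P|\le1$, because $|\partial_\theta d^{\,s}_{mn}|\le s$. Consequently the remainder $P(\cdot|a,b)-Q(\cdot|a^\circ,b)$ is nonnegative. Its total mass is the abort probability $q$.

After an abort the parties sample from this remainder by successive approximation, as in [10]. Alice sends $a^\circ$, so that Bob knows $Q$ and $q$. Bob draws a uniform number in $[0,q]$. Alice sends further digits of $a$ until he can locate his number among the $d^2$ partial sums of the remainder. He then announces $m$.

Once $a$ is known to within $2^{-t}$, each partial sum is known to within $O(d^22^{-t})$. The probability that an abort has occurred and Bob is still undecided is thus at most $\min(q,O(d^42^{-t}))$. Summing over $t$, the extra expected cost is $O(q\log d+1)$, with an absolute constant. The output is now exactly (1) for every $a,b$. Since $\delta$ is arbitrary, $\overline C(0)\le(1+o(1))\log d$.

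For $0<\varepsilon<1/\pi$, choose $c$ with $c(\varepsilon)<c<1$. With probability $1-c$ use the local model. With probability $c$ use the protocol with
$$w=\frac{(c+\cos)_+}{c+\mathcal E(c)},$$
which has mean $1$. We have $1-c+cw-(1+\cos)\le(-c-\cos)_+$. By (5) and (6), the error is at most $\mathcal E(c)+O(\delta)+o(1)$, which is below $\varepsilon$ for small $\delta$. The average cost is at most $(c+o(1))\log d$. As $C_\infty\le\overline C$, all the upper bounds are proved.

**The protocol is optimal.** The reason is that fringes cannot appear until the directions have been narrowed down by a factor of nearly $d$. The following statement is proved in the Appendix.

**Proposition.** *Fix $0<\gamma<1$, a cutoff $\zeta$ and an integer $l\ne0$. Let $\mu$ and $\nu$ be measures of mass at most $1$ on the pairs $(a,m)$ and $(b,n)$. Suppose that their marginals in $a$ and $b$ have densities at most $M$ and $M'$ relative to the uniform distribution, with $MM'\le d^{1-\gamma}$. Then*
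$$\iint\zeta\,e^{il\Theta}\,d\mu\,d\nu\to0\qquad(s\to\infty),$$
*uniformly in $\mu$ and $\nu$.*

Consider any protocol of error at most $\varepsilon<1/\pi$, and let $T$ consist of the shared randomness and the transcript. Conditioned on $T$, the pairs $(a,m)$ and $(b,n)$ are independent. Let $f_T,g_T$ be the conditional densities of $a,b$, and put $\iota=\log[f_T(a)g_T(b)]$.

Let $j,j'$ be the least nonnegative integers with $f_T(a)\le d^{j\gamma}$ and $g_T(b)\le d^{j'\gamma}$. Let $\Omega$ be the event $(j+j')\gamma\le1-\gamma$. For each $T$, it is a disjoint union of boundedly many product sets to which the Proposition applies. Approximating a continuous $F$ by trigonometric polynomials, we obtain
$$\mathbb E[1_\Omega\,\zeta F(\Theta)]=\langle F\rangle\,\mathbb E[1_\Omega\,\zeta]+o(1).$$

For $0\le F\le1$, use the test function $\zeta F(\Theta)+1-\zeta$, which takes values in $[0,1]$. Its expectation in the protocol is at least $\langle F\rangle\Pr(\Omega)-o(1)$. By (2), (3) and (5), its quantum expectation is at most $\langle F(1+\cos)\rangle+1-\mathbb E_0\zeta+o(1)$. The two expectations differ by at most $\varepsilon$.

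Suppose that $\Pr(\Omega)\to1-c$ along a sequence of spins. Letting $\mathbb E_0\zeta$ approach $1$ gives $\varepsilon\ge\langle F\cdot(-c-\cos)\rangle$. The supremum over $F$ is $\mathcal E(c)$, so $c\ge c(\varepsilon)$.

With probability at least $1-2d^{-\gamma}$, both $f_T(a)$ and $g_T(b)$ are at least $d^{-\gamma}$. In that case $\iota\ge(j+j'-2)\gamma\log d$. Therefore, uniformly over protocols,
$$\Pr\big[\iota\ge(1-3\gamma)\log d\big]\ge c(\varepsilon)-o(1). \tag{7}$$

The rest is the standard information argument [14]. We have $\mathbb E\iota=I(a,b;T)$, and the negative part of $\iota$ has mean at most $1$. Since $\gamma$ is arbitrary,
$$I(a,b;T)\ge(c(\varepsilon)-o(1))\log d. \tag{8}$$
The left side is at most the entropy of the transcript given the shared randomness, hence at most its average length. This is the lower bound on $\overline C$.

For many parallel runs, Alice's inputs and outputs are still independent of Bob's given $T$, so (8) holds for each run. The inputs of different runs are independent, so $\sum_iI(a_i,b_i;T)$ is at most the average total length. This is the lower bound on $C_\infty$.

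Finally, $2^{-\iota}$ is at least the probability of the transcript given the shared randomness. A protocol with at most $C$ cbits therefore has $\Pr[\iota>C+t]\le2^{-t}$. Since $c(\varepsilon)>0$, (7) forces $C\ge(1-3\gamma)\log d-O(1)$. This completes the proof of the Theorem. ∎

The logarithmic growth anticipated in [7] is thus a property of the full distribution, and its coefficient is one cbit per doubling of the dimension. For large spin, a bounded number of cbits cannot improve on the error $1/\pi$ of a classical spin vector. Our lower bounds also apply to one-way protocols, to exact worst case simulation, and to costs maximized over the directions. We do not claim matching upper bounds in those settings.

## Appendix

**A. Proof of Lemma 1.** Take $a$ as the north pole and $b=(\sin\theta,0,\cos\theta)$. Write $c_\theta=\cos\frac\theta2$ and $s_\theta=\sin\frac\theta2$. In the stereographic coordinate $z=\langle p|a\rangle/\langle p|{-a}\rangle$,
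$$R=(c_\theta z+s_\theta)^{s+n}(c_\theta-s_\theta z)^{s-n}z^{-s-m}=e^{sf(z)},$$
where $f$ depends on $u,v,\theta$ but not on $s$. Realizing spin $s$ on polynomials of degree $2s$ and using Cauchy's formula gives
$$[d^{\,s}_{mn}]^2=\binom{2s}{s+n}\binom{2s}{s+m}^{-1}\Big(\frac1{2\pi}\int_{-\pi}^{\pi}R(\rho e^{it})\,dt\Big)^2 .$$
Choose $\rho^2=(1+u)/(1-u)$, so that the contour is Alice's circle. On it,
$$|R|^2=\frac{(1+b\cdot p)^{s+n}(1-b\cdot p)^{s-n}}{(1+u)^{s+m}(1-u)^{s-m}} .$$
This attains its maximum, nondegenerately, exactly at the crossing points $z_\pm=\rho e^{\pm i\varphi}$.

At those points $|c_\theta z+s_\theta|^2=(1+\rho^2)(1+v)/2$ and $|c_\theta-s_\theta z|^2=(1+\rho^2)(1-v)/2$. Substitution gives $f'(z_\pm)=0$, which proves the last assertion of the lemma. It follows that
$$zf'(z)=-\frac{c_\theta s_\theta(1-u)(z-z_+)(z-z_-)}{(c_\theta z+s_\theta)(c_\theta-s_\theta z)},\qquad |\partial_t^2f(z_\pm)|=\sqrt G\,\sqrt{\frac{1-u^2}{1-v^2}},$$
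where we used $\sqrt G=\sqrt{1-u^2}\sin\theta\sin\varphi$.

By Stirling's formula, the ratio of binomials times $|R(z_\pm)|^2$ is $\sqrt{(1-u^2)/(1-v^2)}\,(1+O(1/s))$. The saddle point method applies uniformly on the compact set $G\ge\eta^2$. It expresses $\pm d^{\,s}_{mn}$, up to $O(s^{-3/2})$, as a sum of two conjugate terms of squared modulus $1/(2\pi s\sqrt G)$. This gives (2) with the first expression for $\Theta$, and with $\omega=-\arg(-\partial_t^2f(z_+))$.

Because $f'(z_+)=0$, we may differentiate $2\,\mathrm{Im}f(z_+)$ with $z_+$ held fixed. Its derivatives in $u,v,\theta$ are
$$-2\varphi,\qquad 2\pi-2\chi,\qquad -2\sqrt{1-v^2}\sin\chi .$$
Moving the two boundary arcs shows that the derivatives of $A$ are $-2\varphi$, $-2\chi$ and $-2\sqrt{1-v^2}\sin\chi$. Thus $2\,\mathrm{Im}f(z_+)=A+2\pi v+\text{const}$. Since $2\pi sv\equiv2\pi s\pmod{2\pi}$, the second expression for $\Theta$ follows. ∎

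**B. Reduction of the Proposition.** Divide the spaces of $(a,u)$ and $(b,v)$ into finitely many small pieces, so that $\zeta e^{il\omega}$ is nearly constant on each product of pieces. It suffices to treat $e^{ilsA}$ on one such product inside $G>0$.

Choose axes with $a_3,b_3>0$ on this product. Label Alice's circle by $x=(a_1,a_2,u)/a_3$ and Bob's by $y=(b_1,b_2,v)/b_3$. With $\hat p=(p_1,p_2,-1)$, Alice's cap is $x\cdot\hat p+p_3\ge0$, and similarly for Bob. Differentiating the area once in each variable gives
$$\partial_x\partial_yA=\int_{S^2}\delta(x\cdot\hat p+p_3)\,\delta(y\cdot\hat p+p_3)\,\hat p\otimes\hat p\;dp=\sum_\pm\frac{\hat p_\pm\otimes\hat p_\pm}{|\det(a/a_3,\,b/b_3,\,p_\pm)|}.$$
The points $p_\pm$ depend only on the line through $x$ and $y$. The vectors $\hat p_\pm$ are independent and orthogonal to $x-y$. Each denominator is $|x-y|$ times a function of the line. Also, a ball of radius $r$ in $x$ confines $a$ to a cap of radius $O(r)$.

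The Proposition therefore follows from the next lemma, with $\lambda=|l|s$ and a slightly smaller $\gamma$. From here on the notation is independent of the main text.

**Lemma 2.** *Take two cubes in $\mathbb R^3$ whose diameters are less than $10^{-3}$ times their distance. Let $\Phi(x,y)$ be real and smooth near their product. Suppose that $H_{xy}=\partial_x\partial_y\Phi$ is symmetric and positive semidefinite with kernel $\mathbb R(x-y)$, and that $|x-y|H_{xy}$ is a smooth function of the line through $x,y$. Let $\mu,\nu$ be measures of mass at most $1$ on the cubes, with*
$$\mu(B_r)\le Mr^2,\qquad\nu(B_r)\le M'r^2 \tag{9}$$
*for all balls $B_r$ of radius $r$. If $MM'\le\lambda^{1-\gamma}$ for a fixed $0<\gamma<1$, then $\iint e^{i\lambda\Phi}d\mu\,d\nu\to0$ as $\lambda\to\infty$, uniformly in $\mu,\nu$.*

**C. Proof of Lemma 2.** Steps 1 to 3 put the measures in a nondegenerate position. Steps 4 to 6 show that, unless the integral is small, the two measures are too concentrated to satisfy (9). The rescaling is a projective version of parabolic rescaling [15]. Summing over scales is in the spirit of local entropy averages [16], and bounds at dual scales also occur in work on uncertainty principles [17].

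The one outside estimate we use is the double large sieve [18], in the following form. Let $\mu,\nu$ have mass at most $1$. Let $U(x),V(y)$ be vectors with at most three components, satisfying $|U_i|\le R_i$ and $|V_i|\le R_i'$. Then for $|F_1|,|F_2|\le1$,
$$\Big|\iint F_1(x)F_2(y)e^{iU\cdot V}d\mu\,d\nu\Big|^2\lesssim\prod_i(1+R_iR_i')\;\sup_{\Pi}\mu(U\in\Pi)\;\sup_{\Pi'}\nu(V\in\Pi'). \tag{10}$$
Here $\Pi$ and $\Pi'$ range over coordinate boxes with sides $1/R_i'$ and $1/R_i$, respectively. The symbols $\lesssim$ and $\asymp$ hide constants independent of $\lambda,\mu,\nu$.

*Step 1: removing concentration near planes.* Smooth both measures at scale $\lambda^{-2}$, enlarging the cubes slightly. This preserves (9), changes the integral by $O(1/\lambda)$, and makes the densities $O(\lambda^6)$.

Put $\tau=\gamma/32$. As long as the remaining part $\mu_1$ of $\mu$ has mass at least $\lambda^{-\tau}$, choose a convex body $E$ in the cube that maximizes $\mu_1(E)/|E|^\tau$ to within a factor $2$, and remove $\mu_1|_E$. Comparison with the whole cube gives $\mu_1(E)\gtrsim\lambda^{-\tau}|E|^\tau$. With the density bound, this gives $\mu_1(E)\gtrsim\lambda^{-8\tau}$. Decompose $\nu$ in the same way.

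It suffices to treat one pair of pieces, normalized to probability measures $\mu,\nu$ on convex bodies $E,E'$. Now $MM'\lesssim\lambda^{1-\gamma/2}$.

For an affine function $F$, the convex set $E\cap\{|F|\le\sigma\sup_E|F|\}$ has volume $O(\sigma|E|)$. By the choice of $E$, it has measure $O(\sigma^\tau)$. The same holds for $E'$. Now let $F$ be affine in each of $q$ independent variables, each distributed as $\mu$ or $\nu$. Replacing the arguments of a maximizer one at a time gives
$$\Pr\big(|F|<\sigma^q\sup|F|\big)\lesssim q\,\sigma^\tau . \tag{11}$$

*Step 2: rescaling.* After a similarity, use coordinates $(x_\perp,t)\in\mathbb R^2\times\mathbb R$ with $(0,0)\in E$ and $(0,1)\in E'$. Write the line through $x,y$ as the zero set of
$$\ell_{xy}(x')=x'_\perp-\sigma_0-\sigma_1t_{x'} .$$
The hypothesis on $\Phi$ says that
$$H_{xy}(e,e')=\frac{S(d\ell_{xy}\,e,\;d\ell_{xy}\,e')}{t_y-t_x}, \tag{12}$$
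where $S$ is a bounded, uniformly positive definite form on $\mathbb R^2$, Lipschitz in $(\sigma_0,\sigma_1)$.

Let $\delta_1=\sup|\ell_{xy}(x')|$ and $\delta_2=\sup|\ell_{xy}(y')|$, over $x,x'\in E$ and $y,y'\in E'$. By symmetry assume $\delta_1\le\delta_2$. Some two lines $xy$ and $xy'$ have slopes differing by $\asymp\delta_2$, and $E$ lies within $\delta_1$ of both. Hence $\sup_E|t|\lesssim\delta_1/\delta_2$. Put
$$\rho=\max\big(\delta_1/\delta_2,\;10\sup\nolimits_E|t|\big)\asymp\delta_1/\delta_2,$$
so that $\rho\le1$, and apply the projective map
$$(\tilde x_\perp,\tilde t)=\frac{(x_\perp/\delta_2,\;t)}{\rho+t}.$$
The images of $E,E'$ are bounded and convex, with $\tilde t_y-\tilde t_x\asymp1$. Direct substitution gives
$$\tilde\ell=\frac{\ell}{\delta_2(\rho+t)},\qquad \tilde t_y-\tilde t_x=\frac{\rho\,(t_y-t_x)}{(\rho+t_x)(\rho+t_y)},\qquad \sigma_0=\delta_2\rho\,\tilde\sigma_0,\qquad\sigma_1=\delta_2(\tilde\sigma_0+\tilde\sigma_1).$$
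Thus $\tilde\Phi=\Phi/(\delta_2^2\rho)$ satisfies (12) with the same $S$, which is still Lipschitz. Also $\tilde\delta_1\asymp\tilde\delta_2\asymp1$. Property (11) survives, because $\rho+t$ varies by a bounded factor on each body.

Consider the preimage of a ball of radius $r$. In $E$ it lies in a tube of width $O(\delta_2\rho r)$ and length $O(\rho r)$. In $E'$ it lies in a tube of width $O(\delta_2r)$ and length $O(r/\rho)$. Covering these tubes by balls gives (9) with $\tilde M\asymp M\delta_2\rho^2$ and $\tilde M'\asymp M'\delta_2/\rho$.

The new frequency is $\tilde\lambda=\lambda\delta_2^2\rho\lesssim\lambda$, and $\tilde M\tilde M'\lesssim\tilde\lambda\lambda^{-\gamma/2}$. Probability measures on bounded sets have $\tilde M,\tilde M'\gtrsim1$, so $\tilde\lambda\gtrsim\lambda^{\gamma/2}\to\infty$. Dropping the tildes, we may assume (9), (11), (12) and
$$\delta_1\asymp\delta_2\asymp1,\qquad MM'\lesssim\lambda^{1-\gamma/2}. \tag{13}$$

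*Step 3: adapted coordinates.* Fix $\kappa>0$ small in terms of $\gamma$, with $1/(3\kappa)$ an integer. Put $K=\lambda^\kappa$ and $\Lambda=\lambda^{\kappa^2}$. By moving a factor close to $1$ from $\lambda$ to $\Phi$, we may assume that $\Lambda$ is an integer.

The symbols $\lessapprox$, $\gtrapprox$ and $\approx$ hide factors $\Lambda^{O(1)}$. These exponents, and the constants in $O(\kappa)$ and $O(\kappa^2)$ below, do not depend on $\kappa$. A *level* is a multiple of $\kappa^2$ in $[0,1]$. A set is *negligible* if its measure is $o(1)$.

Define
$$D(x,y;x',y')=H_{xy}(y'-x,\;x'-y),\qquad D^*(x,y)=\sup_{x'\in E,\,y'\in E'}|D| .$$
The function $D^*$ is Lipschitz. Take a piecewise linear partition of unity in $-\log_\lambda D^*$, with nodes at the levels $k\le1/3$. Merge the terms with $k<C_0\kappa^2$ into one term labelled $k=0$, where $C_0$ is a large absolute constant.

It suffices to treat one term $\phi_k$. Put $\Delta=\lambda^{-k}$. On the support of $\phi_k$ we have $D^*\lessapprox\Delta$, and also $D^*\approx\Delta$ unless $k=1/3$. The Lipschitz constant of $\phi_k$ is $\lessapprox1/\Delta$.

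We introduce coordinates $(\xi,z)\in\mathbb R\times\mathbb R^2$ on $E$, and $(\eta,w)$ on $E'$. For $k=0$ these are the existing coordinates.

Suppose $k>0$. Let $v_{31},v_{22},v_{13}$ be the largest volumes of tetrahedra with, respectively, three, two or one vertices in $E$ and the others in $E'$. Signed volumes and $(t_y-t_x)\ell_{xy}(\cdot)$ are affine in each point. By (11) and (13), all $(x,y)$ outside a negligible set have two properties:

- There are $x'\in E$ and $y'\in E'$ with $|\ell_{xy}(x')|,|\ell_{xy}(y')|\gtrapprox1$.
- Up to $\approx$, both $v_{31}$ and $v_{13}$ are attained with $x,y$ among the vertices.

We may assume that such a pair lies in the support of $\phi_k$, since otherwise this term is $o(1)$. Write $\ell=\ell_{xy}$. The tetrahedron with vertices $x,y,q,q'$ has volume $\asymp|\det(\ell(q),\ell(q'))|$. By (12), $|S(\ell(x''),\ell(y''))|\lessapprox\Delta$ for all $x''\in E$ and $y''\in E'$. So $\ell(E)$ and $\ell(E')$ lie in strips of width $\lessapprox\Delta$ through the origin, while $\ell(x')$ and $\ell(y')$ are almost $S$-orthogonal. For large $C_0$ it follows that
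$$v_{31},\,v_{13}\lessapprox\Delta,\qquad v_{22}\gtrapprox1 .$$

Let $x_1^*,x_2^*,y_1^*,y_2^*$ attain $v_{22}$, and put $f=x_2^*-x_1^*$ and $f'=y_2^*-y_1^*$. Define the coordinates by
$$x=(1-z_1-z_2)(x_1^*+\xi f)+z_1y_1^*+z_2y_2^*,$$
$$y=(1-w_1-w_2)(y_1^*+\eta f')+w_1x_1^*+w_2x_2^* .$$
Barycentric coordinates are ratios of volumes, so $|\xi|,|\eta|\lesssim1$ and $|z|,|w|\lessapprox\Delta$. Also $|\det(f,f',y-x)|\gtrapprox1$ throughout $E\times E'$. Hence
$$H(f,f)\gtrapprox1,\qquad H(f',f')\gtrapprox1,\qquad H(f,f)H(f',f')-H(f,f')^2\gtrapprox1. \tag{14}$$

For every $k$, put $X=(\xi/\Delta,z)$, $Y=(\eta/\Delta,w)$ and $\hat H=\Delta^{-1}\partial_X\partial_Y\Phi$. Let $e(x,y)$ be the unit vector along $dX_x(y-x)$, and $e'(x,y)$ the unit vector along $dY_y(x-y)$. They span the left and right kernels of $\hat H$. We need three facts.

(a) *On the support of $\phi_k$, both nonzero singular values of $\hat H$ are $\approx1$.* For $k=0$ this is (12). For $k>0$, the coordinate vectors $\partial_{z_i}$ and $\partial_{w_j}$ differ from $y_i^*-x$ and $x_j^*-y$ by $\lessapprox\Delta$. Since $D^*\lessapprox\Delta$, all entries of $\hat H$ are $\lessapprox1$. Moreover,
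$$\partial_{X_1}=(1+o(1))\Delta f,\quad\partial_{z_2}-\partial_{z_1}=f',\quad\partial_{Y_1}=(1+o(1))\Delta f',\quad\partial_{w_2}-\partial_{w_1}=f. \tag{15}$$
By (14), the $2\times2$ minor of $\hat H$ on these vectors is $\gtrapprox1$ in modulus. This proves (a).

(b) *The fields $e,e'$ have Lipschitz constants $\lessapprox1/\Delta$ in $(x,y)$, and*
$$|\hat H_{xy}(e(x,y'),e'(x',y))|\approx|D(x,y;x',y')|/\Delta .$$
Only $k>0$ needs comment. In barycentric coordinates, $\xi=\beta_2/(\beta_1+\beta_2)$. Since $\beta_1(y),\beta_2(y)$ are $w_1,w_2$, this gives $|d\xi_x(y-x)|\lesssim|w|\lessapprox\Delta$. Also $|dz(y-x)|\asymp1$. Thus $|dX_x(y-x)|\approx1$, and likewise for $Y$. Both claims follow.

(c) *If $(\xi,z)$ and $(\eta,w)$ are within $O(r)$ and $O(r')$ of their values at $\bar x,\bar y$, then*
$$\Phi=\Phi_1(x)+\Phi_2(y)+\Delta\,\hat H_{\bar x\bar y}(X-\bar X,\,Y-\bar Y)+O\big(rr'(r+r')\big). \tag{16}$$
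To see this, integrate the Lipschitz form $H$ over the product of the segments $\bar xx$ and $\bar yy$. Then use that $x$ and $y$ are polynomials of degree at most two, with bounded coefficients, in $(\xi,z)$ and $(\eta,w)$.

*Step 4: classes of points.* A *cube* of level $j$ is a cell of the grid of side $\lambda^{-j}$ in $(\xi,z)$. A *plate* of level $j$ is a cell of the same grid in $X$. Write $\lambda^{-h(j)}$ and $\lambda^{-p(j)}$ for the masses of the cube and the plate containing $x$. Define $h'(j)$ and $p'(j)$ for $y$ in the same way.

If a cell has $n$ subcells, those of relative mass below $1/(n\Lambda)$ carry at most a fraction $1/\Lambda$ of it. Outside a negligible set, therefore, all these exponents are bounded, $h(0)=O(\kappa^2)$, and for $i<j$
$$0\le h(j)-h(i)\le3(j-i)+O(\kappa^2),\qquad 0\le p(j)-p(i)\le3(j-i)+O(\kappa^2). \tag{17}$$
The same holds with primes. By (9),
$$h(j)\ge2j-\log_\lambda M-o(1),\qquad h'(j)\ge2j-\log_\lambda M'-o(1). \tag{18}$$

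For a unit vector $e$ and a level $j\le1-\kappa$, consider the part of the level-$j$ plate of $x$ lying within $2\lambda^{-j-\kappa}$ of the line $X+\mathbb Re$. Let $\lambda^{g_j(x,e)}$ be its mass divided by the mass of the level-$(j+\kappa)$ plate of $x$. Then $0\le g_j\le p(j+\kappa)-p(j)$. Define $g_j'(y,e')$ similarly.

Draw $N=\lceil\log\lambda\rceil$ independent points $x_1,\dots,x_N$ from $\mu$, and $y_1,\dots,y_N$ from $\nu$. Set
$$\bar g_j(x)=\max_ig_j(x,e(x,y_i)),\qquad\bar g_j'(y)=\max_lg_j'(y,e'(x_l,y)).$$
We can fix these samples so that, outside a negligible set of pairs $(x,y)$,
$$g_j(x,e(x,y))\le\bar g_j(x),\qquad g_j'(y,e'(x,y))\le\bar g_j'(y),\qquad|D(x,y;x_l,y_i)|\gtrapprox D^*(x,y) \tag{19}$$
for all $j,i,l$. Indeed, each of the first two conditions fails with probability at most $1/(N+1)$, by exchangeability. By (11), the third fails for some $i,l$ with probability $O(N^2\Lambda^{-\tau})$. Call a pair *regular* if it satisfies (19) and lies in the support of $\phi_k$.

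Discard the negligible sets on which (17) and the accompanying bounds fail. Split the rest of $E$ and $E'$ into boundedly many classes, on each of which all the exponents $h,p,\bar g$, or $h',p',\bar g'$, are constant to within $\kappa^2$. It suffices to prove that
$$\mathcal I=\iint_{\mathcal A\times\mathcal B}\phi_k\,e^{i\lambda\Phi}\,d\mu\,d\nu=o(1)$$
for each pair of classes $\mathcal A,\mathcal B$. From now on the exponents denote their values on these classes.

*Step 5: three inequalities.* We show that $\mathcal I=o(1)$ unless all of the following hold, together with their mirror images under exchange of $x$ and $y$:
$$p(j+\kappa)-p(j)+p'(j'+\kappa)-p'(j')\le3\kappa+O(\kappa^2) \tag{20}$$
for all levels $j,j'\ge k+2\kappa$ with $j+j'=1-k-\kappa$, and
$$p(k)-h(k)+h'(1-k)-p'(1-2k)\le2k+O(\kappa), \tag{21}$$
$$2h(k)+h'(1)-h'(1-k)\le3k+O(\kappa). \tag{22}$$

Each time, we divide the integral into products of cells. We apply (10) to the measures restricted to the classes and divided by the masses of the cells. A uniform bound $o(1)$ for these normalized integrals gives $\mathcal I=o(1)$.

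One of the two cells will always have diameter $O(\Delta/K)$. So $\phi_k$ is, up to $o(1)$, a function of one variable, and can be absorbed in $F_1$ or $F_2$. Products containing no regular pair contribute $o(1)$ in total. In the others we choose a regular base point $(\bar x,\bar y)$ and write $\hat H=\hat H_{\bar x\bar y}$.

*Proof of (20).* The conditions on $j,j'$ force $k<1/3$. Put
$$I=p(j+\kappa)-p(j),\qquad I'=p'(j'+\kappa)-p'(j'),\qquad g=\bar g_j,\qquad g'=\bar g'_{j'} .$$
Take plates $Q,Q'$ of sides $r=\lambda^{-j}$ and $r'=\lambda^{-j'}$. Since $\lambda\Delta rr'=K$ and $r,r'\le\Delta/K^2$, (16) reduces the phase, with error $O(1/K)$, to $U\cdot V$, where
$$U=(X-\bar X)/r,\qquad V=K\hat H(Y-\bar Y)/r' .$$
We estimate this in two ways.

First, $V$ lies in the plane orthogonal to $e(\bar x,\bar y)$, so we can project $U$ to this plane and use (10) in two dimensions. Keep only those $x\in Q\cap\mathcal A$ and $y\in Q'\cap\mathcal B$ that belong to some regular pair in $Q\times Q'$. This leaves a product set and discards no regular pair.

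By (a), the boxes in (10) correspond to tubes of widths $\lessapprox r/K$ and $\lessapprox r'/K$ along the two kernels. By (b), the kernel directions vary by $\lessapprox K^{-2}$ on $Q\times Q'$. Cover each tube by $\lessapprox1$ parallel tubes of width $r/(10K)$, or $r'/(10K)$. A narrow tube containing a retained point lies inside the tube that (19) controls at that point. The relative masses are thus $\lessapprox\lambda^{g-I}$ and $\lessapprox\lambda^{g'-I'}$, and the right side of (10) is $\lessapprox K^2\lambda^{g+g'-I-I'}$. Hence $\mathcal I=o(1)$ unless
$$I+I'-g-g'\le2\kappa+O(\kappa^2). \tag{23}$$

Second, split $\mathcal A$ and $\mathcal B$ according to the indices $i,l$ that attain the maxima in $\bar g_j$ and $\bar g'_{j'}$. This costs a factor $N^2\lessapprox1$. The direction $e(x,y_i)$ varies by $\lessapprox K^{-2}$ on $Q$. Partition $Q$ into parallel square tubes $T$ of width $r/K$ along one value of this direction. Partition $Q'$ into tubes $T'$ along $e'(x_l,y)$ in the same way.

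The tube that defines $g_j(x,e(x,y_i))$ is covered by $O(1)$ neighbours of the tube $T$ containing $x$. Discard each $T$ whose mass is less than $1/\Lambda$ times the mass of these neighbours, and do the same for $T'$. The total loss is $O(N/\Lambda)$. In a remaining $T$, every level-$(j+\kappa)$ plate that meets the part of $\mathcal A$ with index $i$ has mass $\lessapprox\lambda^{-g}\mu(T)$. The corresponding statement holds for $T'$.

On $T\times T'$, choose a new regular base point and use (10) in three dimensions, with the first axis along $T$. We can take $R\asymp(1,K^{-1},K^{-1})$ and $R'\approx(K,K,K)$, so the product in (10) is $\lessapprox K$.

By (b) and (19), $\hat H$ pairs the directions of $T$ and $T'$ to a number of modulus $\gtrapprox1$. Confining $V_1$ to a unit interval therefore confines $y$ to $\lessapprox1$ plates of level $j'+\kappa$. Confining $U_1$ to an interval of length $1/K$ does the same for $x$. The right side of (10) is $\lessapprox K\lambda^{-g-g'}$, so $\mathcal I=o(1)$ unless $g+g'\le\kappa+O(\kappa^2)$. Adding this to (23) gives (20).

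*Proof of (21).* For $k=0$, cubes and plates coincide and $h(0)=O(\kappa^2)$, so both (21) and (22) hold. Let $k>0$.

Take a cube of level $k+\kappa$ for $x$ and a plate of level $1-2k$ for $y$. Since $k\le1/3$, (16) reduces the phase, with error $O(1/K)$, to $U\cdot V$, where
$$U=X-\bar X,\qquad V=\lambda\Delta\hat H(Y-\bar Y).$$
We can take $R=(1,\Delta,\Delta)$ and $R_i'\approx1/\Delta$, so the product in (10) is $\lessapprox\lambda^k$.

A box for $U$ meets $\lessapprox1$ plates of level $k$. Its relative mass is $\lessapprox\lambda^{h(k+\kappa)-p(k)}$.

By (14) and (15), $|\hat H_{11}|\lesssim\Delta$ and $|\hat H_{13}-\hat H_{12}|\gtrapprox1$. Confining $V_1$ to a unit interval therefore confines $w$ to a strip of width $\lessapprox\lambda^{k-1}$ and length $O(\lambda^{2k-1})$. Inside the plate, $\eta$ ranges over an interval of length $\lambda^{k-1}$. So $y$ lies in $\lessapprox\lambda^k$ cubes of level $1-k$, of total relative mass $\lessapprox\lambda^{k+p'(1-2k)-h'(1-k)}$.

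Multiplying the three factors, and using $h(k+\kappa)\le h(k)+O(\kappa)$, proves (21).

*Proof of (22).* Let $y$ range over a cube of level $1-k$, and $x$ over all of $\mathcal A$. Put $\Gamma(x)=\nabla_y\Phi(x,\bar y)-\nabla_y\Phi(\bar x,\bar y)$. Up to functions of one variable and an error $O(\lambda^{2k-1})=o(1)$, the phase is $\lambda\Gamma(x)\cdot(y-\bar y)$.

Apply the Cauchy–Schwarz inequality in $y$. This replaces $x$ by a pair $(x,x')\in\mathcal A^2$ and gives the phase $U\cdot V$, with
$$U=\Gamma(x)-\Gamma(x'),\qquad V=\lambda(y-\bar y).$$
Pairs with $|\xi-\xi'|<1/\Lambda$ are negligible, by (11) applied to the affine function $\beta_2-\xi'(\beta_1+\beta_2)$ of $x$. We remove them. In (10) take $R_i\asymp1$ and $R_i'\asymp\lambda^k$. A box for $V$ has relative mass $\lessapprox\lambda^{h'(1-k)-h'(1)}$.

Suppose that two remaining pairs $(x,x')$ and $(x_\circ,x_\circ')$ give values of $U$ within $O(\Delta)$ of each other. Put $\sigma=\max(|\xi-\xi_\circ|,|\xi'-\xi_\circ'|)$. Since $|z|\lessapprox\Delta$ on $E$, Taylor expansion gives
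$$\big|(\xi-\xi_\circ)H_{x_\circ\bar y}(f,\cdot)-(\xi'-\xi_\circ')H_{x_\circ'\bar y}(f,\cdot)\big|\lessapprox\Delta+\sigma^2 .$$
Evaluate this linear form on $x_\circ'-\bar y$. The second term vanishes, and by (14)
$$|H_{x_\circ\bar y}(f,x_\circ'-\bar y)|=|H_{x_\circ\bar y}(f,x_\circ'-x_\circ)|\gtrapprox1 .$$
Here we used that $x_\circ'-x_\circ$ differs from $(\xi_\circ'-\xi_\circ)f$ by $\lessapprox\Delta$, and that $C_0$ is large. Evaluating on $x_\circ-\bar y$ treats the other term in the same way.

Thus $\sigma\lessapprox\Delta+\sigma^2$, so either $\sigma\lessapprox\Delta$ or $\sigma\gtrapprox1$. It follows that a box for $U$ meets $\lessapprox1$ products of two level-$k$ cubes, and has mass $\lessapprox\lambda^{-2h(k)}$. The right side of (10) is $\lessapprox\lambda^{3k-2h(k)+h'(1-k)-h'(1)}$, which proves (22).

*Step 6: the inequalities cannot all hold.* Sum (20) over the admissible values $j=k+2\kappa,\ k+3\kappa,\dots$. There are at most $1/\kappa$ terms. For each variable they cover the levels in $[k,1-2k]$, apart from intervals of total length $O(\kappa)$, which (17) handles. If there are no terms, the whole interval has length $O(\kappa)$. In either case,
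$$p(1-2k)-p(k)+p'(1-2k)-p'(k)\le3-9k+O(\kappa). \tag{24}$$

Add half of (22) to (21). By (18), $\frac12[h'(1)+h'(1-k)]\ge2-k-\log_\lambda M'-o(1)$, so
$$p(k)-p'(1-2k)+2-\log_\lambda M'\le\tfrac92k+O(\kappa). \tag{25}$$

Now add (24), (25) and the mirror image of (25). The plate exponents and the multiples of $k$ cancel, leaving
$$\log_\lambda(MM')\ge1-O(\kappa).$$
For small $\kappa$ this contradicts (13). So for every pair of classes at least one inequality of Step 5 fails, and $\mathcal I=o(1)$. All estimates were uniform in the measures. This proves Lemma 2, and with it the Proposition. ∎
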